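# Topological Bordism of Singular Spaces via Refined Stratifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabel proved that 5-gapped manifold homotopy stratified sets (MHSS) with simple links have sufficiently many relative cuts. From this he built a bordism homology theory of Witt spaces with homeomorphism-invariant fundamental classes. Both theorems are given shorter proofs by allowing meeting strata to differ in dimension by one. A relative cut then becomes an extension problem from a skeleton of a finer stratification, and the cylinder between two stratifications becomes an ordinary cycle. The extension problem is solved by compactifying a mapping cylinder over a square and turning the square. The hypothesis on strange points is no longer needed.

*Keywords:* Bordism, Homotopically stratified spaces, Stratified transversality, Witt spaces

## 1. Introduction

Thom [2] obtained L-classes from signatures of transverse preimages, and intersection homology carried his method over to singular PL spaces [3, 4]. The method works because bordism of such spaces is a homology theory. The hard axiom is excision, which requires cutting a cycle along a bicollared hypersurface. For topological manifolds, this is the transversality theorem [5, 6].

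Rabel [1] treated Quinn's MHSS [7], under conditions on the dimensions of strata and the Whitehead groups of links. His two theorems are stated in full in §2. In brief:

**Theorem 1.** *Every 5-gapped MHSS with simple links has sufficiently many relative cuts.*

**Theorem 2.** *The closed oriented Witt spaces of this kind with dense top stratum have fundamental classes in a bordism homology theory. These classes determine the signature. They are invariant under unstratified homeomorphisms if the intrinsic stratification is also 5-gapped with simple links.*

In [1], a cut of a skeleton is extended using the end theorem [8], Hughes' cylinder theorem [11], the homotopy transversality of Connolly and Vajiac [10], and Quinn's collaring theorem. It is then matched with a cut given on an open set, by a controlled h-cobordism and a sequence of isotopies. The cylinder between two stratifications is not 5-gapped, so cutting it takes a second layer of theory: simultaneous transversality, middle-compatible cuts and intrinsic multi-gluings.

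We replace these constructions by three observations.

1. A mapping cylinder neighborhood of $D\times\mathbb R$ has two real coordinates. Isotopy extension interchanges them, and this splits off a factor $\mathbb R$ (Lemma 5.1).
2. The wall of a region on which the cut is prescribed can be added to the skeleton. Then two cuts never have to be compared (Proposition 5.3).
3. The argument tolerates dimension gaps of one. So a single locally defined class contains both the 5-gapped spaces and the cylinders between them (Lemma 6.1).

As in [1], we quote the end theorem and manifold transversality. The other substantial inputs to Theorem 1 are Quinn's isotopy extension theorem and the Černavskiĭ–Seebeck theorem. Neither is a transversality statement, and neither involves Whitehead groups.

Several ideas are borrowed. That a mapping cylinder neighborhood lets a cut extend is due to Connolly and Vajiac [10], and Lemma 5.1 is a direct proof of this. Its compactification is a variant of the teardrop construction [12], and interchanging two real coordinates is familiar from the wrapping up of ends [13]. The cylinder of §6 is Rabel's, after a PL construction of Friedman [15]. Lemma 3.2 is a variant of Quinn's description of MHSS by local homotopy cones [9]. The argument of §4 is that of Conner and Floyd [16].

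## 2. Definitions and Statement of Results

**Definition 2.1.** A *stratified space* is a locally compact separable metric space with a closed filtration $X=X^n\supset\dots\supset X^{-1}=\emptyset$ whose strata $X_k=X^k-X^{k-1}$ are topological $k$-manifolds. The boundary $\partial X=\bigcup\partial X_k$ must be closed and have a *stratified collar*, that is, one with each line in a single stratum. An orientation of $X$ is one of $X_n$.

For $S\subset X$, let $\mathcal L(x,S)$ be the space of paths $\gamma$ with $\gamma(0)=x$ and $\gamma((0,1])\subset S$. We call $X$ an *MHSS* if, for all $T=X_i$ and $S=X_j$ with $i<j$:

* (tameness) a neighborhood of $T$ in $S\cup T$ deforms into $T$, rel $T$, with points of $S$ staying in $S$ until the last moment;
* evaluation at $0$ is a fibration from the path space $\operatorname{holink}(S\cup T,T)=\bigcup_{x\in T}\mathcal L(x,S)$ to $T$.

An MHSS is *5-gapped* if $X_i\cap\overline{X_j}=\emptyset$ for $0<j-i<5$. It has *simple links* if $\operatorname{Wh}(\pi\times\mathbb Z^k)=0$ for all $k\ge0$ whenever $\pi$ is the fundamental group of a component of a holink fiber.

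We do not bound the number of components of strata, since cuts of noncompact spaces may need infinitely many. For the compact spaces used here, finiteness is automatic (§5).

**Definition 2.2.** If $\partial X=\emptyset$, a *cut* of $X$ is a function $s:X\to\{-,0,+\}$, locally constant where it is nonzero, whose zero set $A$ has two properties:

* each $A\cap X_k$ is a $(k-1)$-manifold;
* there is a stratified bicollar $c:A\times\mathbb R\to X$ with $s(c(a,t))=\operatorname{sgn}t$.

In general, a cut must restrict to cuts of $\partial X$ and $X-\partial X$ and be constant along some stratified collar of $\partial X$. It is *between* $B_+$ and $B_-$ if $s=\pm$ on $B_\pm$.

The triples $(X_\ge,X_\le,X_{\{0\}})=(\{s\ge0\},\{s\le0\},\{s=0\})$ are the boundary-compatible cuts of [1]. We call $X_\ge$ and $X_\le$ the *halves*.

**Theorem 1.** *Let $(X,\partial X)$ be a 5-gapped MHSS with simple links. Let $B_\pm\subset X$ be disjoint and closed, and let $K\subset C\subset X$ with $K$ closed and $C$ open in $X$. Suppose a function $s$ on $X^k\cup C$ restricts to cuts of $X^k$ and $C$, and equals $\pm$ on $B_\pm$ where defined.*

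*Then some cut of $X$ between $B_\pm$ agrees with $s$ on $X^k\cup K$. Given stratified boundary collars of the halves of $X^k$ extend, as germs, to the halves of $X$.*

In the notation of [1], $K=X-U$. Write $|X|$ for Quinn's intrinsic stratification [9]. Witt spaces are recalled in §7.

**Theorem 2.** *Oriented bordism of a suitable class of MHSS Witt spaces with dense top stratum is a generalized homology theory $\Omega_*$ on pairs of spaces, with the following properties.*

1. *$\Omega_*(Y,A)$ is a module over $\Omega^{\mathrm{STOP}}_*(\mathrm{pt})$.*
2. *Every closed oriented $n$-dimensional 5-gapped MHSS Witt space $X$ with simple links and dense top stratum has a fundamental class $[X]=[\mathrm{id}:X\to X]\in\Omega_n(X)$.*
3. *Let $h:X\to Y$ be an orientation-preserving homeomorphism of such spaces. If $h$ is stratified, or if $|X|$ is 5-gapped with simple links, then $h_*[X]=[Y]$.*
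4. *For every space $Y$ there is a homomorphism $\sigma:\Omega_*(Y)\to\mathbb Z$, and $\sigma[X]$ is the signature of the rational middle-perversity intersection pairing of $X$.*

For unstratified $h$, [1] assumes in addition that $X$ and $Y$ have no strange points. Our class of cycles is defined differently from the one in [1], and we do not compare the resulting groups.

## 3. Local Conditions

**Definition 3.1.** Let $S,T$ be subsets of a metric space. We say $S$ is *joined* to $T$ if each point of $T$ has an open neighborhood $V$ with a continuous family of paths
$$\lambda(x,y)\in\mathcal L(x,S)\ \text{ ending at }y\qquad(x\in V\cap T,\ y\in V\cap S),$$
whose diameters tend to $0$ when $x$ and $y$ converge to the same point of $V\cap T$.

**Lemma 3.2.** *A stratified space is an MHSS if and only if $X_j$ is joined to $X_i$ for all $i<j$.*

The elementary proof is in the Appendix. A manifold is joined to itself, by segments in charts. Being joined survives shrinking $T$, taking products of pairs, and cancelling a common factor $\mathbb R$. The spaces $\mathcal L$ commute with products.

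Hence being an MHSS with simple links is a local property, and it holds for $X$ exactly when it holds for $X\times\mathbb R$. It also passes to $X\times(\mathbb R,0)$, where $(\mathbb R,0)$ is the line with $\{0\}$ as a stratum. The paths $\lambda$ also give the frontier condition for components of strata.

**Lemma 3.3** (Brown [18], Connelly [19]). *Let $A$ be closed in a locally compact separable metric space $Y$ whose points carry arbitrary labels. Call a collar* adapted *if the label is constant on each line. If $A$ has adapted collars locally, it has one globally. An adapted collar given near a closed set $L\subset A$ can be retained near $L\times\{0\}$.*

*Proof.* Connelly's proof preserves labels. Attach $A\times[-1,0]$ to $Y$, labelled constantly along lines. Take a locally finite family of adapted local collars and a subordinate partition of unity $\varphi_i$ on $A$. At step $i$, push outwards along the $i$-th collar, prolonged by the attached lines, so that the image of $a$ moves a further $\varphi_i(a)$.

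This gives a label-preserving homeomorphism $Y\to Y\cup A\times[-1,0]$ with $a\mapsto(a,-1)$. Pull back the attached collar. For the last claim, use the given collar first, take $\varphi_1=1$ near $L$, and let the first push be a translation near $A$. ∎

So being a cut is a local condition, and cuts form a sheaf. By [20, II.3.3.1] we get:

**(G)** Germs of cuts prescribed along a closed set, and locally induced by a single cut, come from one cut of a neighborhood of that set.

**Definition 3.4.** A space is a *book* along a closed subset $T$ if near each point of $T$ the pair is homeomorphic to $(\mathbb R^i\times cF,\ \mathbb R^i\times\text{vertex})$. Here $cF$ is the open cone on a finite, possibly empty, set of *pages*.

An MHSS without boundary is *admissible* if:

* (A1) it has simple links;
* (A2) $X_i\cap\overline{X_j}=\emptyset$ for $j-i\in\{2,3,4\}$;
* (A3) each $X_j\cup X_{j-1}$ is a book along $X_{j-1}$.

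A space with boundary is admissible if its interior and boundary are. A cut is *admissible* if its zero set is.

The zero set of a cut inherits (A1) and (A2), so only (A3) ever needs checking. A 5-gapped MHSS with simple links is admissible, and so are all its cuts.

## 4. Bordism Theories

Let $\mathcal C$ be a local property of MHSS without boundary that holds for $X$ exactly when it holds for $X\times\mathbb R$. A *cycle* is a compact oriented admissible space whose interior satisfies $\mathcal C$.

The class of cycles is closed under taking boundaries, halves of admissible cuts, and products with compact oriented manifolds. It is also closed under gluing two cycles along a common half of their boundaries. All this is checked locally. At corners one uses that a quadrant is homeomorphic to a half-plane, as is the union of two half-planes along a boundary ray.

A map $f:(X,\partial X)\to(Y,A)$ from a cycle *bounds* if there are a cycle $W$, an admissible cut of $\partial W$ with $(\partial W)_\ge=X$, and an extension $F:W\to Y$ with $F((\partial W)_\le)\subset A$. Cylinders and gluing give bordism groups $\Omega^{\mathcal C}_n(Y,A)$ as usual. Restriction to $\partial X$ gives boundary maps, and products give an $\Omega_*^{\mathrm{STOP}}(\mathrm{pt})$-module structure.

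From §5 we need only that a cycle has an admissible cut between any two disjoint closed sets (Lemma 5.4).

**Lemma 4.1.** *$\Omega^{\mathcal C}_*$ is a generalized homology theory.*

*Proof.* Cylinders give homotopy invariance, and compactness gives additivity. Viewing $X\times I$ as a bordism from $X\times0$ to $X_\ge\times1$ shows that, for an admissible cut,
$$f(X_\le)\subset A\quad\Longrightarrow\quad[X,f]=[X_\ge,f]\ \text{ in }\Omega^{\mathcal C}_n(Y,A).\tag{1}$$

*Exactness.* Consecutive maps compose to zero, by the definitions and by (1) with $X_\ge=\emptyset$. Exactness at $\Omega^{\mathcal C}_n(A)$ is the definition of bounding. A closed cycle that bounds in $(Y,A)$ is bordant to $-(\partial W)_\le$, which maps to $A$. If $\partial X$ bounds $V$ over $A$, then the closed cycle $X\cup-V$ represents $[X,f]$ by (1).

*Excision.* Let $\overline U\subset\operatorname{int}A$. Cut $X$ between $B_+=f^{-1}(Y-\operatorname{int}A)$ and $B_-=f^{-1}(\overline U)$. By (1), $[X,f]$ comes from $(Y-U,A-U)$.

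Now let a cycle $X$ over the smaller pair bound $(W,F)$ over $(Y,A)$. By the same cut, and (1) for the smaller pair, we may assume that $f(X)$ misses $\overline U$. Cut $W$ between $X\cup F^{-1}(Y-\operatorname{int}A)$ and $F^{-1}(\overline U)$. Then $X$ bounds $W_\ge$ over the smaller pair. ∎

## 5. Existence of Cuts

We quote four results. In each, the given manifolds and strata have no boundary.

**(E) End theorem** [7, Thm. 1.7]. *If $E$ is an MHSS of dimension $m\ge6$ with simple links, then $E^{m-1}$ has a neighborhood that is the open mapping cylinder of a proper map from an $(m-1)$-manifold to $E^{m-1}$.*

Quinn's obstruction lies in $H_0^{\mathrm{lf}}(E^{m-1};\mathcal S(p))$, where $p$ is the holink evaluation. The coefficients in degrees $\le1$ are the groups $\operatorname{Wh}(\pi)$, $\widetilde K_0(\mathbb Z\pi)$ and $K_{-i}(\mathbb Z\pi)$. By Bass–Heller–Swan these are summands of groups $\operatorname{Wh}(\pi\times\mathbb Z^k)=0$. So the obstruction group vanishes by the spectral sequence [8, Thm. 8.7]. Applied to the skeleta of $X\times\mathbb R^6$, (E) also shows that components of strata are locally finite.

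**(I) Isotopy extension** [7, Thm. 1.1]. *Let $Y$ be a closed union of components of strata of an MHSS $X$, and let all strata of $X-Y$ have dimension at least 5. Then every stratum-preserving isotopy of $Y$ starting at the identity extends to such an isotopy of $X$.*

**(T) Manifold transversality** [5, Essay III], [6]. *A cut given near a closed subset of a topological manifold agrees near that subset with a cut of the whole manifold.* This is relative transversality to $0\in\mathbb R$.

**(F) Černavskiĭ–Seebeck theorem** (see Ferry [14]). *Let $P$ be locally compact separable metric and $T\subset P$ a closed subset. Suppose $T$ is a $(d-1)$-manifold and $P-T$ is a dense $d$-manifold, $d\ge5$. If $P-T$ is locally $j$-connected at every point of $T$ for all $j$, then $P$ is a manifold with boundary $T$.*

**Lemma 5.1.** *Let $E$ be an MHSS of dimension $m\ge6$ with simple links and no boundary. Suppose $E^{m-1}=D\times\mathbb R$ for a stratified space $D$. Then the identity of $D\times\mathbb R$ extends to a stratified open embedding $Z\times\mathbb R\to E$, where $Z\supset D$ and $Z-D$ is an $(m-1)$-manifold.*

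*Proof.* By (E) we may assume that $E$ is the open mapping cylinder of a proper map $f=(p,t):N\to D\times\mathbb R$. Its top stratum is $M=N\times\mathbb R$, and $(y,u)\to f(y)$ as $u\to+\infty$. Put
$$F=f\times\mathrm{id}:M\to D\times\mathbb R^2,\qquad Q=[-\infty,\infty]^2,\qquad\widehat E=M\sqcup(D\times\partial Q).$$
Topologize $\widehat E$ as the closed subset $\operatorname{graph}(F)\cup(\{\infty\}\times D\times\partial Q)$ of $M^+\times D\times Q$, where $M^+$ is the one-point compactification. A sequence in $M$ then converges to a point of $D\times\partial Q$ exactly when its image under $F$ does.

Two open subsets of $\widehat E$ matter.

* The union of $M$ and $D\times(\text{open top edge})$ is $E$.
* The union of $M$ and $D\times(\text{open right edge})$ is $Z\times\mathbb R$. Here $Z=N\sqcup D$, with $y\to x\in D$ when $p(y)\to x$ and $t(y)\to+\infty$.

Identify $Q$ radially with a disc. Its rotations $\phi_\theta$ act on $D\times Q$, with $\phi_{\pi/2}(t,u)=(-u,t)$.

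Suppose we know that $\widehat E$ is an MHSS. By (I), the quarter turn of $D\times\partial Q$ extends to a homeomorphism $h$ of $\widehat E$. It carries the right edge to the top edge, so $(z,u)\mapsto h(z,-u)$ is the required map $Z\times\mathbb R\to E$.

It remains to show that $M$ is joined to each stratum of $D\times\partial Q$. This is known over the top edge. We transport it by a continuous family of maps $\Phi_\theta:\widehat E\to\widehat E$ with
$$\Phi_0=\mathrm{id},\qquad\Phi_\theta(M)\subset M,\qquad\Phi_\theta=\phi_\theta\ \text{ on }D\times\partial Q.$$

To construct it, use (I) to extend the translations of $D\times\mathbb R$ to an isotopy $g_a$ of $E$, $a\in\mathbb R$, with $g_0=\mathrm{id}$. Let $\pi:M\to N$ be the projection. The cylinder retraction is continuous and equals $f\pi$ on $M$. Hence
$$f\pi g_a(y,R)\longrightarrow(p(y),\,t(y)+a)\qquad\text{as }R\to\infty,$$
locally uniformly in $(y,a)$. For $z=(y,u)\in M$, write $\phi_\theta(t(y),u)=(t(y)+a,\,u')$ and set
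$$\Phi_\theta(z)=(\pi g_a(y,R),\,u').$$
Here $R=R(z,\theta)$ is chosen, by a partition of unity, continuous and so large that
$$d(F\Phi_\theta z,\ \phi_\theta Fz)<d(Fz,\ D\times\partial Q).$$
This inequality makes the extension by $\phi_\theta$ continuous.

Now fix a point of $D\times\partial Q$, and choose $\theta$ moving it over the open top edge. Let $\lambda$ be the family of paths available there. For nearby $x$ in the same stratum and nearby $y\in M$, the path $\Phi_{-\theta}\circ\lambda(\Phi_\theta x,\Phi_\theta y)$ runs from $x$ to $\Phi_{-\theta}\Phi_\theta y$. Continue it by $\Phi_{-v}\Phi_vy$, with $v$ running from $\theta$ to $0$. These paths shrink as required, because $\Phi_{-v}\Phi_v$ fixes $D\times\partial Q$. By Lemma 3.2, $\widehat E$ is an MHSS. ∎

**Lemma 5.2.** *Let $T\subset P$ be a closed subset of a locally compact separable metric space, with $T$ a $(d-1)$-manifold and $P-T$ a $d$-manifold, both without boundary, $d\ge5$. If $P\times\mathbb R$ is a book along $T\times\mathbb R$, then $P$ is a book along $T$ with the same number of pages.*

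*Proof.* Take a neighborhood $V\times(-\varepsilon,\varepsilon)$ inside a book chart. For $y\in V-T$, the interval $y\times(-\varepsilon,\varepsilon)$ lies in one page. So $V$ is a finite union of closed sets $V_j$, pairwise meeting in $V\cap T$, with each $V_j\times\mathbb R$ a manifold with boundary $(V\cap T)\times\mathbb R$. The local connectivity in (F) passes to $V_j$ by projection. Thus each $V_j$ is a manifold with boundary $V\cap T$, and their collars form a book chart. ∎

**Proposition 5.3.** *Let $X$ be admissible without boundary, let $k\ge-1$, and let $K\subset C$ with $K$ closed and $C$ open in $X$. Suppose $s$ is defined on $X^k\cup C$ and restricts to admissible cuts of $X^k$ and $C$. Then some admissible cut of $X$ agrees with $s$ on $X^k$ and near $K$.*

*Proof.* We use induction on $m=\dim X$, and may assume $k<m$. Put $B=X^{m-1}$ and $M=X_m$. After applying the induction hypothesis to $B$ and shrinking $C$, we may assume that $s$ is defined on $B\cup C$.

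By (T), applied to $M$, it suffices to construct the cut near $B\cup K$. Where $s\ne0$ we use the constant germ. So by (G), we need only construct it near the zeros of $s$ in $B\cup K$, keeping $s$ on $B$ and near the zeros in $K$.

**Case $m\le5$.** By (A2), $\overline M$ meets $B$ only in $T=X_{m-1}$ and in $X_0$. A cut has no zeros in $X_0$, so only $T$ needs attention.

Separating the pages of the book $M\cup T$ gives a manifold $\widetilde M$ with interior $M$, whose boundary is a finite covering of $T$. Over $C$, the function $s$ is constant along suitable local collars of $\partial\widetilde M$, because its zero set is a bicollared book. By Lemma 3.3, $\partial\widetilde M$ has a collar along which $s$ is constant near the preimage of $K\cap T$. Extend $s|T$ constantly along this collar. This gives an admissible cut near $T$, equal to $s$ near $K\cap T$.

**Case $m\ge6$.** Let $A$ be the zero set of $s|C$. It is admissible of dimension $m-1$. Choose a closed neighborhood $K_1\subset C$ of $K$. By induction, $A$ has a cut between $A\cap K$ and $A-\operatorname{int}K_1$. Let $A'$ be its nonnegative half and $A''$ its zero set. Then $A'$ is closed in $X$.

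Choose a bicollar $c$ of $A$ in $C$ so thin that $c(A'\times[-1,1])$ is closed in $X$. Put
$$O=X-c(A'\times\{\pm1\}),\qquad J=c(A'\times(-1,1)),\qquad\Sigma=c(A''\times(-1,1)).$$
The block $J$ is closed in the open set $O$, with frontier $\Sigma$. Its interior contains all zeros in $K$.

*Refine the stratification* of $O$ by setting
$$O^j=(O\cap X^j)\cup(\Sigma\cap X^{j+1}).$$
Near $\Sigma$ this is $\Sigma\times(\mathbb R,0)$, and elsewhere nothing changes. So $O$ is an MHSS with simple links.

On $O^{m-1}=(O\cap B)\cup\Sigma$, the function $s$ is a cut with zero set $D=B_{\{0\}}\cup A''$. By Lemma 3.3, $D$ has a stratified bicollar in $O^{m-1}$ that agrees with $c$ near $A''$. Apply Lemma 5.1 to an open subset of $O$ meeting $O^{m-1}$ in this bicollar. The bicollar extends to a stratified open embedding $e:Z\times\mathbb R\to O$.

Since $\Sigma$ is a union of components of strata, each line of $e$ lies in $\Sigma$, in $\operatorname{int}J$, or outside $J$. On the open set $\operatorname{im}e\cup\operatorname{int}J$, define
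$$s'=s\ \text{ on }J,\qquad s'(e(z,t))=\operatorname{sgn}t\ \text{ outside }\operatorname{int}J.$$
The two formulas agree on $\Sigma$. We have $s'=s$ on $B$ and near the zeros in $K$. The zero set $Y$ of $s'$ is locally bicollared, by $c$ inside $J$ and by $e$ outside. Along $A''$ these two bicollars agree as germs, so they fit together.

It remains to check the strata of $Y$. The lower ones are those of $B_{\{0\}}$. The top one, $Y\cap M$, is an $(m-1)$-manifold away from the $(m-2)$-manifold $A''\cap M$. Along the latter, $(Y,A'')\times\mathbb R$ is locally $(M,\Sigma\cap M)$, a book with two pages. By Lemma 5.2, $Y\cap M$ is also a book with two pages there, hence a manifold.

Lemma 5.2, applied once more along $Y\cap X_{m-1}$, gives the one case of (A3) not inherited from $B_{\{0\}}$. So $s'$ is an admissible cut. ∎

**Lemma 5.4.** *Proposition 5.3 also holds for $X$ with boundary, provided $s|X^k$ is constant along some stratified collar of $\partial X$. If $B_\pm$ are disjoint closed sets and $s=\pm$ on $B_\pm$ where defined, the cut can be chosen between $B_\pm$.*

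*In particular, taking $k=-1$ and $C=\emptyset$, every admissible space has an admissible cut between any two disjoint closed sets.*

*Proof.* By (G), with constant germs on $B_\pm$, we may assume $B_\pm\subset K$. Choose a closed neighborhood $K_1\subset C$ of $K$.

Label each point by its stratum and, if it lies in $X^k$, by its value of $s$. The collar in the hypothesis is adapted, and so is a collar of $\partial C$ along which $s$ is constant. By Lemma 3.3, some adapted collar of $\partial X$ agrees with the latter near $K_1\cap\partial X$.

Use Proposition 5.3 to cut $\partial X$, keeping $s$ on $X^k\cap\partial X$ and near $K_1\cap\partial X$. Extend this cut constantly along the adapted collar. For a small open neighborhood $G$ of $\partial X$, the result equals $s$ on $G\cap(X^k\cup K_1)$. We thus have a cut of $G\cup\operatorname{int}K_1$ compatible with $s|X^k$. Apply Proposition 5.3 to $X-\partial X$, keeping this cut near $K$ and near a closed neighborhood of $\partial X$ contained in $G$. ∎

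**Lemma 5.5.** *If $Y$ is a 5-gapped MHSS, every stratified collar $b$ of $\partial Y\cap Y^k$ in $Y^k$ extends, as a germ, to a stratified collar of $\partial Y$.*

*Proof.* Let $c$ be any stratified collar of $\partial Y$. For $u\in[0,1]$, let $b_u$ and $c_u$ be the homeomorphisms from $Y^k$ onto $Y^k\cup\partial Y^k\times[-u,0]$ that push outwards along $b$ and $c$, by $t\mapsto t-u$ for small $t$. Then $h_u=b_u^{-1}c_u$ is a stratum-preserving isotopy of $Y^k$, fixed on the boundary, and $h_1c=b$ as germs.

Extend $h_u$ by the identity over $\partial Y\cup Y^4$. This is continuous, since $Y^4$ is the topological sum of its strata. Now regard the boundaries of strata as separate strata, and extend $h_u$ to $Y$ by (I). Then $h_1c$ is the required collar. ∎

*Proof of Theorem 1.* The space $X$ and the given cuts are admissible. Lemma 5.5 supplies the collar required in Lemma 5.4, which gives the cut. Lemma 5.5, applied to $X_\ge$ and $X_\le$, gives the statement on collars. ∎

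## 6. Change of Stratification

A *coarsening* $X'$ of $X$ is a stratification of the same space such that each component of a stratum of $X$ lies in a stratum of $X'$. We use two results of Quinn [9].

**(Q1)** The stratification $|X|$ coarsens every MHSS stratification of the underlying space. It is an MHSS if $X^4$ is locally conelike, in particular if $X$ is 5-gapped.

**(Q2)** For MHSS without codimension-one strata, passing to a coarsening induces isomorphisms on intersection homology.

Let $X$ be a closed $n$-dimensional MHSS with dense top stratum, and let $X'$ be a coarsening. Assume both are 5-gapped MHSS with simple links. Partition $X\times\mathbb R$ into the pieces
$$X_j\times(-\infty,0),\qquad X_j\times\{0\},\qquad X'_j\times(0,\infty)\qquad(j<n)$$
and
$$W_{n+1}=X_n\times(-\infty,0]\ \cup\ X'_n\times(0,\infty).$$
Let $W$ be the result of grouping these pieces by dimension.

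**Lemma 6.1.** *$W$ is admissible, with dense top stratum and no stratum of codimension one. An orientation of $X$ extends uniquely to $X'$ and orients $W$.*

*Proof.* By invariance of domain, $X'^j\subset X^j$. So $X'_j\cap X_j$ is open and dense in $X'_j$. Hence
$$X_i\cap\overline{X'_j}\ne\emptyset\quad\Longrightarrow\quad j=i\ \text{ or }\ j\ge i+5.\tag{2}$$
The piece $W_{n+1}$ is open in $X'_n\times\mathbb R$. The closure of any piece adds only points in pieces of lower dimension. So $W$ is a stratified space.

Admissibility needs checking only at points $(x,0)$ with $x\in X_i$ and $i<n$. Let $T$ be the component of $X_i$ containing $x$. It lies in one stratum of $X$ and in one of $X'$. So all $X_j$ and all $X'_j$ are joined to $T$, and their spaces $\mathcal L(x,\cdot)$ are empty, contractible, or holink fibers of $X$ or $X'$. Taking products settles every piece except $W_{n+1}$.

To join $(y,\tau)\in W_{n+1}$ to $(x,0)$, first raise it to $(y,\,|\tau|+d(x,y))$. This point lies in $X'_n\times(0,\infty)$, where the product paths apply. Similarly, adding $v(|\tau(u)|+u)$, $v\in[0,1]$, to the height $\tau(u)$ of a path shows that
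$$\mathcal L((x,0),W_{n+1})\simeq\mathcal L(x,X'_n).$$
Thus $W$ is an MHSS with simple links.

By (2) and the gap condition on $X$, the other pieces approaching $(x,0)$ have dimension $i+1$ or at least $i+5$. Near $(x,0)$, those of dimension $i+1$ are $T\times(-\infty,0)$ and, if $x\in X'_i$, also $T\times(0,\infty)$. They form a book. This proves (A2) and (A3).

Finally, $X-X_n\subset X^{n-5}$ is nowhere dense. This gives the claims on density and codimension. It also shows that $X'_n-X_n$ separates no connected open subset of $X'_n$, so orientations extend uniquely. ∎

## 7. Application to Witt Spaces

For $x\in X_i$, let $\mathcal L_x=\bigcup_{j>i}\mathcal L(x,X_j)$ be the stratified local holink, topologized as a space of paths.

**Definition 7.1** (cf. [17, §8]). An MHSS without boundary is *Witt* if:

* (W1) it has no stratum of codimension one;
* (W2) each $\mathcal L_x$ deforms, preserving strata, into a compact subset;
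* (W3) for all $x$, the map $I^{\bar m}H_*(X,X-x;\mathbb Q)\to I^{\bar n}H_*(X,X-x;\mathbb Q)$ between the two middle perversities is an isomorphism.

A space with boundary is Witt if its interior is.

By the cone formula, (W3) is the usual vanishing condition on the $\mathcal L_x$. All three conditions are local and are unchanged by adding or removing a factor $\mathbb R$.

In [1, 17], local approximate tubular neighborhoods are also assumed, for the sake of duality. Closed 5-gapped Witt spaces have them by Hughes [21], so the spaces in Theorem 2(2) are the same under either convention. For general cycles we obtain duality by stabilizing the following result.

**(D)** (Friedman [17, §§4–8], using [21]). *Let $X$ be a closed oriented Witt space of dimension $n$ whose non-minimal strata have dimension at least 5. Then the middle-perversity rational Deligne sheaf $\mathcal P_X$ computes intersection homology, and the orientation extends to a Verdier self-duality $\mathcal P_X\cong\mathbb D\mathcal P_X[-n]$.*

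**Lemma 7.2.** *Every closed oriented Witt space has such a self-duality, and hence a signature. If $V$ is a compact oriented Witt space, then $\operatorname{sign}(\partial V)=0$.*

*Proof.* Apply (D) to $X\times(S^1)^5$ and restrict to $X\times\mathbb R^5$. The Deligne sheaf there is $q^*\mathcal P_X$, where $q$ is the projection. The functor $q^*$ is fully faithful and $\mathbb Dq^*=q^*\mathbb D[5]$, so the duality descends to $X$. It is unique, because a morphism of Deligne sheaves is determined on the top stratum.

Let $\dim V=4k+1$. Doubling $V$ shows that $\mathcal P$ is self-dual on $U=V-\partial V$. On an open collar $G\subset U$, the sheaf and its duality are pulled back from $\partial V$. Consider the exact sequence
$$\mathbb H^{2k}(U;\mathcal P)\xrightarrow{\ a\ }\mathbb H^{2k}(\partial V;\mathcal P)\xrightarrow{\ b\ }\mathbb H^{2k+1}_c(U;\mathcal P).$$
The middle term is both $\mathbb H^{2k}(G;\mathcal P)$ and $\mathbb H_c^{2k+1}(G;\mathcal P)$. The map $a$ is restriction and $b$ is extension by zero, so they are adjoint up to sign. Hence $\operatorname{im}a=\ker b=(\operatorname{im}a)^\perp$, and the signature vanishes. ∎

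*Proof of Theorem 2.* Let $\mathcal C$ be the property of being Witt with dense top stratum, and put $\Omega_*=\Omega_*^{\mathcal C}$. By §4 this is a homology theory satisfying (1). The spaces in (2) are cycles. Lemma 7.2 gives (4), with $\sigma[X,f]=\operatorname{sign}X$. For stratified $h$, the cylinder $X\times I$ gives (3).

Now suppose $|X|$ is 5-gapped with simple links, and form $W$ as in §6 with $X'=|X|$. The space $X'\times\mathbb R$ coarsens both $X\times\mathbb R$ and $W$. So (Q2), applied to these spaces and to complements of points, gives (W3) for $W$. Lemma 6.1 gives (W1) and admissibility, and Lemma A.1 gives (W2).

The part of $W$ over $[-1,1]$, with its projection to $X$, is therefore a bordism. This shows $[X]=[\,|X|\,]$ in $\Omega_n(X)$.

Let $X^h$ be the stratification of $Y$ pulled back by $h$. By (Q1), $|X|$ also coarsens $X^h$. The two induced orientations of $|X|$ agree, since $h$ preserves orientation. The same argument gives $[X^h]=[\,|X|\,]$. Since $h:X^h\to Y$ is stratified,
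$$h_*[X]=h_*[X^h]=[Y].\qquad∎$$

## Appendix A. Local Properties of Homotopy Links

*Proof of Lemma 3.2.* Put $T=X_i$ and $S=X_j$. Tameness amounts to a neighborhood retraction $r$ onto $T$ and a continuous family of paths $\rho_y\in\mathcal L(r(y),S)$ ending at $y$, which shrink as $y$ approaches a point of $T$.

Assume tameness and the fibration property. Let $\alpha$ be the segment from $r(y)$ to $x$ in a convex chart of $T$. Lift it, continuously in $(x,y)$, to paths $\Gamma_v\in\mathcal L(\alpha(v),S)$ with $\Gamma_0=\rho_y$. Choose $\varepsilon(x,y)\in(0,1]$ continuous, with every $\Gamma_v([0,\varepsilon])$ of diameter less than $d(x,y)$. Let $\lambda(x,y)$ follow $\Gamma_1|[0,\varepsilon]$, then $v\mapsto\Gamma_{1-v}(\varepsilon)$, then $\rho_y|[\varepsilon,1]$. These paths join $S$ to $T$.

Conversely, let $\lambda$ be given on $V$. For $\gamma$ in the holink, let $\gamma[u,x]$ be the result of replacing $\gamma|[0,u]$ by $\lambda(x,\gamma(u))$. This is continuous in all its arguments. It remains so at $u=0$, $x=\gamma(0)$, because the inserted path shrinks.

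Choose $\varepsilon(\gamma)>0$ continuous with $\gamma([0,\varepsilon])\subset V$. For a path $\alpha$ in $V\cap T$ starting at $\gamma(0)$, the formula $v\mapsto\gamma[v\varepsilon,\alpha(v)]$ is a lifting function. So evaluation is a fibration locally, hence globally by Hurewicz's theorem.

For tameness, fix a neighborhood retraction $r$ onto the manifold $T$. Locally, take $\rho_y=\lambda(r(y),y)$. To merge this with a family $\rho$ already constructed elsewhere, use $\rho_y[u(r(y)),r(y)]$, where $u$ is a cutoff function supported in $V$. Where $u=1$, this does not depend on $\rho$. Induction over a locally finite cover finishes the proof. ∎

**Lemma A.1.** *In the situation of §6, if $X$ satisfies (W2), then so do $X'$ and $W$.*

*Proof.* Let $T$ be the stratum of $x$. By Hughes [22, §6], the tameness deformation and the holink lifts for $T$ can be chosen for all higher strata at once, preserving strata. So the stratified homotopy type of $\mathcal L_x$ is constant on components of $T$. Also, the first half of the preceding proof gives a continuous family $\kappa(y)\in\mathcal L_x$ ending at $y$, for $y\notin T$ near $x$, which shrinks as $y\to x$.

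For a small neighborhood $U$ of $x$, evaluation at a small, continuously chosen time gives $e:\mathcal L_x\to U-T$. The replacement of initial segments above gives $\kappa e\simeq\mathrm{id}$. For small $V$, sliding along $\kappa$ shows that $e\kappa$ is homotopic to the inclusion $V-T\subset U-T$. Both homotopies preserve strata. So (W2) at $x$ is equivalent to:

(∗) Every neighborhood $U$ of $x$ contains a neighborhood $V$ such that $V-T$ deforms within $U-T$, preserving strata, into a compact set.

Each component of $X'_j$ contains a point near which $X'_j=X_j$. There (∗) passes from $X$ to $X'$. So $X'$ satisfies (W2).

For $W$ it remains to check (∗) at $(x,0)$. Take $U$ relatively compact, and let $h_v$ be the deformation in (∗) for $X$. On $V\times(-\varepsilon,\varepsilon)-T\times0$, put
$$\beta=\frac{\tau}{|\tau|+d(y,T)},\qquad a=\max(0,\min(1,2-3|\beta|)),$$
and use the deformation
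$$(y,\tau)\longmapsto\big(h_{va}(y),\ (1-v)\tau+v\varepsilon\beta\big).$$
Near points with $y\in T$ we have $a=0$, and we read $h_0(y)=y$. The deformation preserves the sign of $\tau$ and the components of strata of $X$, hence the strata of $W$. At $v=1$, either the first coordinate lies in a fixed compact set missing $T$, or the second has absolute value at least $\varepsilon/3$. This proves (∗). ∎
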